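\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}

\newcommand{\KL}{\unlhd}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
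\newcommand{\oa}{{\bar{0}}}
\newcommand{\ob}{{\bar{1}}}
\newcommand{\oU}{\otimes_{U_\oa}}

\title[An elementary approach to the primitive spectrum]{An elementary approach to the primitive spectrum of classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coulembier's theorem that the inclusions between primitive ideals of a basic classical Lie superalgebra are given by the completed Kazhdan-Lusztig order. The proof uses the noetherian property, one Casimir operator and textbook facts on Verma modules for the even subalgebra. It needs no equivalence of categories, no projective functors and no completion functors, and it applies to all weights and all classical Lie superalgebras. We also shorten the deduction, from Kazhdan-Lusztig parity vanishing, of the description of the inclusions for $\mathfrak{gl}(m|n)$ by the $\Ext^1$-quiver.
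\end{abstract}

\maketitle

\section{Introduction}

\subsection{} For a reductive {\em Lie algebra}, Duflo showed in \cite{Duflo} that the annihilators $J(\lambda)$ of the simple highest weight modules $L(\lambda)$ exhaust the primitive spectrum. To know this spectrum as a poset, one must therefore decide when $J(\nu)\subset J(\lambda)$. Vogan completed the solution in \cite{Vogan}. In present-day terms, the answer is the left Kazhdan-Lusztig (KL) order.

\subsection{} For classical {\em Lie superalgebras}, Duflo's theorem is due to Musson \cite{Musson}. Coulembier and Mazorchuk \cite{CM} produced inclusions by means of the twisting functors $T_s$, and Coulembier and Musson \cite[Conjecture~5.7]{CouMus} predicted that for $\mathfrak{gl}(m|n)$ the inclusion order is an order $\KL$ read off from the $\Ext^1$-quiver of category $\cO$. In \cite{Co}, Coulembier proved for every basic classical Lie superalgebra that
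\begin{equation}\label{eqMain}
J(\nu)\subset J(\lambda)\quad\Leftrightarrow\quad \nu\KL^c\lambda,\qquad\mbox{for all }\nu,\lambda\in\fh^\ast,
\end{equation}
where $\KL^c$ is generated by passing from $L(\nu)$ to a composition factor of some $T_sL(\nu)$. He then derived the conjecture from \eqref{eqMain}.

\subsection{} The proof in \cite{Co} uses Gorelik's equivalence for strongly typical blocks \cite{Gorelik}, the classification of projective functors \cite{BG} and an equivalence between $\cO$ and Harish-Chandra bimodules \cite{MM}. These describe the inclusions by completion functors, which are then compared with twisting functors through \cite{AS, KM}. Chen and Coulembier \cite{CC} later removed the need for typical blocks, by using bimodules on which only $\fg_\oa$ acts from the right. They still construct an equivalence of categories, from \cite{BG} and the solution of Kostant's problem for Verma modules. They obtain the inclusions for all classical Lie superalgebras in terms of completion functors, and convert these into twisting functors in type~I by means of a duality.

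\subsection{} We prove \eqref{eqMain} without any of these tools. Write $M(\kappa)$ for the Verma modules of $\fg_\oa$. For a simple module $L$ we construct by hand a single bimodule $X$ with $X\otimes_{U(\fg_\oa)}M(\mu)\cong L$, for a suitable dominant $\mu$. Two observations then suffice. First, each non-zero module $X\otimes_{U(\fg_\oa)}M(\kappa)$ is an iterated twist of $L$. Second, by noetherian induction, each simple module in $\cO$ killed by $\Ann L$ occurs in one of these modules. Singular, atypical and non-integral weights need no separate treatment. The argument also covers $\mathfrak{q}(n)$, and it shows that twisting along one reduced expression is always enough.

\subsection{} Several ideas are borrowed. Bimodules over $(U(\fg),U(\fg_\oa))$ come from \cite{CC}. The device of placing $U(\fg)/\Ann L$ inside a translate of such a bimodule is Vogan's \cite{Vogan}, in the form of \cite[Section~3.2]{CC}. Proposition~\ref{propX} could also be extracted from the equivalences in \cite{BG, CC}; our direct proof splits off an extreme weight with the Casimir operator, a trick familiar from \cite{BB}. Lemma~\ref{lemNoeth} replaces the Artin-Rees arguments used for Jacquet functors, as in \cite{Ginzburg}. Lemmata~\ref{lemComm} and~\ref{lemVerma} are versions of known properties of twisting, see \cite{AL, AS}, and we include their proofs. Section~\ref{secJantzen} keeps the strategy of \cite[Section~7]{AS} and \cite[Section~6]{Co}, but uses singular vectors in place of derived categories and of the semisimplicity criterion \cite[Theorem~4.1]{CPS}.

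\subsection{} Section~\ref{secPrel} fixes notation and lists the standard facts we use. Section~\ref{secTools} contains the noetherian lemma, Section~\ref{secHC} constructs $X$ and Section~\ref{secTw} computes the twists of $L$. Section~\ref{secJantzen} compares $\KL$ with $\KL^c$ for $\mathfrak{gl}(m|n)$; it is not needed for \eqref{eqMain}, and it is the only place where KL theory enters. The main theorem is proved in Section~\ref{secMain}.

\section{Preliminaries}\label{secPrel}

We work over $\mC$ and put $\mN=\{0,1,2,\ldots\}$. Unadorned $\otimes$ and $\Hom$ refer to $\mC$. Throughout, $\fg=\fg_\oa\oplus\fg_\ob$ is a {\em classical} Lie superalgebra: it is finite dimensional, $\fg_\oa$ is reductive and $\fg_\ob$ is a semisimple $\fg_\oa$-module. This includes all algebras treated in \cite{Co}, namely
\begin{equation}\label{list}
\mathfrak{gl}(m|n),\;\,\mathfrak{sl}(m|n),\;\,\mathfrak{psl}(n|n),\;\,\mathfrak{osp}(m|2n),\;\,D(2,1;\alpha),\;\,G(3),\;\,F(4).
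\end{equation}
Modules are $\mZ/2$-graded, and we do not distinguish a module from its parity shift. The algebra $U=U(\fg)$ is noetherian and is a finitely generated module over $U_\oa=U(\fg_\oa)$.

\subsection{}\label{facts} Fix a triangular decomposition $\fg_\oa=\fn^-_\oa\oplus\fh\oplus\fn^+_\oa$ and put $\fb_\oa=\fh\oplus\fn_\oa^+$. Roots, simple reflections and the Weyl group $W$ are those of $\fg_\oa$, unless we say otherwise. Let $\rho_\oa$ be half the sum of the positive roots and $w\circ\kappa=w(\kappa+\rho_\oa)-\rho_\oa$. For each simple root $\alpha$ fix an $\mathfrak{sl}(2)$-triple $(e_\alpha,\alpha^\vee,f_\alpha)$. We call $\mu\in\fh^\ast$ {\em positive} if $\mathrm{Re}\,\langle\mu+\rho_\oa,\beta^\vee\rangle>0$ for all positive roots $\beta$.

Let $M(\kappa)=U_\oa\otimes_{U(\fb_\oa)}\mC_\kappa$ be the Verma module for $\fg_\oa$, with generator $v_\kappa$. We use three standard facts, see \cite[Sections~1.10, 3.6 and~2.6]{Humphreys}.
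\begin{enumerate}
\item[(a)] The modules $M(\kappa)$ and $M(\mu)$ have the same central character if and only if $\kappa\in W\circ\mu$.
\item[(b)] For a finite dimensional weight module $V$, the module $V\otimes M(\kappa)$ is isomorphic to $U_\oa\otimes_{U(\fb_\oa)}(V\otimes\mC_\kappa)$. It is therefore filtered by the $M(\kappa+\gamma)$, where $\gamma$ runs over the weights of $V$ with multiplicity.
\item[(c)] For $k\in\mN$, the simple $\fg_\oa$-module $E_k$ of highest weight $k\rho_\oa$ is finite dimensional, with lowest weight $-k\rho_\oa$. As an $\fn_\oa^-$-module it is $U(\fn_\oa^-)/\sum_{\alpha\text{ simple}}U(\fn_\oa^-)f_\alpha^{k+1}$.
\end{enumerate}

\subsection{} Category $\cO$ consists of the finitely generated $U$-modules on which $\fh$ acts semisimply and $\fb_\oa$ locally finitely. Its objects have finite length, and each non-zero object contains a homogeneous $\fb_\oa$-eigenvector. For $\fg$ in \eqref{list} and a Borel subalgebra $\fb$ with even part $\fb_\oa$, the simple objects are the highest weight modules $L(\lambda)$ with $\lambda\in\fh^\ast$, and we put $J(\lambda)=\Ann_UL(\lambda)$. Let $\Lambda_0$ be the set of weights $\lambda$ with $\langle\lambda,\alpha^\vee\rangle\in\mZ$ for all roots $\alpha$. A module is {\em integral} if its weights lie in $\Lambda_0$.

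\subsection{}\label{introTw} Let $s=s_\alpha$ be a simple reflection and write $e=e_\alpha$, $f=f_\alpha$. The powers of $f$ form an Ore set in $U$ and in $U_\oa$, and we denote the localisation of a module $N$ by $N_f$. The automorphism
$$\tau=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$$
of $U$ preserves $U_\oa$, acts on $\fh$ by $s$ and satisfies $\tau(e)=-f$ and $\tau(f)=-e$. Let ${}^\tau N$ be the space $N$ on which $u$ acts as $\tau(u)$. The {\em twisting functor}, for $\fg$ as well as for $\fg_\oa$, is
$$T_sN={}^\tau\big(\mathrm{coker}(N\to N_f)\big).$$
It is a right exact endofunctor of $\cO$, see \cite[Section~5]{CM}, and it clearly preserves integrality.

A module is {\em $s$-free} if $f$ acts injectively, and {\em $s$-finite} if both $e$ and $f$ act locally nilpotently. The kernel of $N\to N_f$ is a submodule, so a simple module in $\cO$ is either $s$-free or $s$-finite. If $N$ is $s$-finite, then $T_sN=0$, and $\exp(e)\exp(-f)\exp(e)$ is an isomorphism $N\to{}^\tau N$.

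\subsection{} The {\em completed KL order} $\KL^c$ of \cite{Co} is the quasi-order on the simple modules in $\cO$ generated by the relations $L\KL^cL'$, for $L'$ a subquotient of $T_sL$ and $s$ a simple reflection. The {\em KL order} $\KL$ of \cite{CouMus} is the quasi-order on the integral simple modules generated by the relations $L\KL L'$, where $\Ext^1_\cO(L',L)\neq0$ and, for some $s$, $L$ is $s$-free and $L'$ is $s$-finite. For $\fg$ in \eqref{list}, we transfer both orders to weights along $\lambda\mapsto L(\lambda)$.

\section{Two tools}\label{secTools}

\subsection{}\label{secHom} The {\em adjoint action} of $a\in\fg_\oa$ on a $(U,U_\oa)$-bimodule $X$ is $(\ad a)x=ax-xa$. For a finite dimensional $\fg_\oa$-module $V$, we make $\Hom(V,X)$ into a $(U,U_\oa)$-bimodule by
$$(u\psi)(v)=u\psi(v),\qquad(\psi a)(v)=\psi(v)a+\psi(av),\qquad\mbox{for }u\in U,\ a\in\fg_\oa.$$
Thus $a\psi=\psi a$ if and only if $\psi(av)=(\ad a)\psi(v)$ for all $v$. For any $\fg_\oa$-module $M$ we have
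\begin{equation}\label{eqTensor}
\Hom(V,X)\oU M\;\cong\;X\oU(V^\ast\otimes M).
\end{equation}
Indeed, both sides are the quotient of $X\otimes V^\ast\otimes M$ by the span of the elements $xa\otimes\xi\otimes m-x\otimes a\xi\otimes m-x\otimes\xi\otimes am$.

\smallskip

For a $U$-module $L$ and $\eta\in\fh^\ast$, let $L^\eta$ be the $(U,U(\fb_\oa))$-bimodule $L$ on which $\fb_\oa$ acts from the right by the character $\eta$. The next lemma is what allows us to work with a functor which is merely right exact.

\begin{lemma}\label{lemNoeth}
Let $L$ be a simple $U$-module and $Y$ a $(U,U(\fb_\oa))$-bimodule which is finitely generated over $U$. If $L^\lambda$ is a subquotient of $Y$ for some $\lambda$, then $L$ is a subquotient of $Y\otimes_{U(\fb_\oa)}\mC_\eta$ for some $\eta$.
\end{lemma}
\begin{proof}
It suffices to prove the conclusion for a quotient of $Y$. As $Y$ is noetherian, we may thus assume that $Y$ has a subquotient $L^\eta$, while no proper quotient of $Y$ has a subquotient $L^{\eta'}$ for any $\eta'$. Then $L^\eta$ is a sub-bimodule of $Y$, and it is a subquotient of every non-zero sub-bimodule. Consider the shifted right action $y\cdot b=yb-\eta(b)y$ of $\fb_\oa$. We show that it is zero, so that $Y\otimes_{U(\fb_\oa)}\mC_\eta\cong Y$ and the lemma follows.

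Suppose that the kernel $\fa$ of the shifted action is a proper ideal of $\fb_\oa$. Lie's theorem for $\fb_\oa/\fa$ gives $z\in\fb_\oa\setminus\fa$ and a character $\beta$ with $[b,z]\in\beta(b)z+\fa$ for all $b\in\fb_\oa$. Hence
$$(y\cdot z)\cdot b=\big(y\cdot b-\beta(b)y\big)\cdot z.$$
So the kernel $K$ and the image $I$ of $y\mapsto y\cdot z$ are sub-bimodules, and $Y/K$ is isomorphic to $I$ with the right action shifted by $\beta$. Since $I\neq0$, it has $L^\eta$ as a subquotient, so $L^{\eta+\beta}$ is a subquotient of $Y/K$. But $K\supset L^\eta$ is non-zero, a contradiction.
\end{proof}

\section{Harish-Chandra bimodules}\label{secHC}

By a {\em Harish-Chandra bimodule} we mean a $(U,U_\oa)$-bimodule which is finitely generated over $U$ and is a sum of finite dimensional weight modules for the adjoint action. For a $U_\oa$-module $M$ and a $U$-module $L$, the space $\Hom(M,L)$ is a $(U,U_\oa)$-bimodule by $(uxa)(m)=u\,x(am)$.

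\begin{prop}\label{propX}
Let $L\in\cO$ be simple. There exist a positive weight $\mu$, which lies in $\Lambda_0$ if $L$ is integral, and a Harish-Chandra bimodule $X\subset\Hom(M(\mu),L)$ such that
$$\ev:\;X\oU M(\mu)\to L,\qquad x\otimes m\mapsto x(m),$$
is an isomorphism.
\end{prop}
\begin{proof}
{\em Construction.} Let $\nu$ be the weight of a homogeneous $\fb_\oa$-eigenvector in $L$. Take $j\in\mN$ such that $\mu=\nu+j\rho_\oa$ is positive, and put $M=M(\mu)$. By \ref{facts}(b), the projection of $E_j$ onto its lowest weight space yields a non-zero $\fg_\oa$-morphism
$$E_j\otimes M\twoheadrightarrow M(\nu)\to L.$$
This embeds $E_j$ in $\Hom(M,L)$, as a submodule for the adjoint action. Put $X=UE_j$. For the adjoint action $X$ is a quotient of $U\otimes E_j$, and $xa=ax-(\ad a)x$ shows that $X$ is stable under the right action. So $X$ is a non-zero Harish-Chandra bimodule. As $L$ is simple, $\ev$ is surjective.

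{\em Injectivity.} Each element of $X\oU M$ has the form $x\otimes v_\mu$. We assume $x(v_\mu)=0$ and prove $x\otimes v_\mu=0$. Choose $k$ with $(\ad f_\alpha)^{k+1}x=0$ for all simple $\alpha$. Let $v^+$ be a highest weight vector of $E=E_k$, of weight $\eta=k\rho_\oa$. By \ref{facts}(c), there is $\phi\in\Hom(E,X)$ with $\phi(v^+)=x$ which intertwines the action of $\fn_\oa^-$ on $E$ with its adjoint action on $X$.

Consider the $\fg_\oa$-submodule $N=U(\fn_\oa^-)(v^+\otimes v_\mu)\cong M(\mu+\eta)$ of $E\otimes M$. The quotient is filtered by the $M(\mu+\gamma)$, for the weights $\gamma\neq\eta$ of $E$. The Killing form of $[\fg_\oa,\fg_\oa]$ induces a form $(\cdot,\cdot)$ on $\fh^\ast$, and its Casimir operator $\Omega$ acts on $M(\kappa)$ by $c(\kappa)=(\kappa,\kappa+2\rho_\oa)$. The number
$$c(\mu+\eta)-c(\mu+\gamma)=2(\mu+\rho_\oa,\eta-\gamma)+(\eta,\eta)-(\gamma,\gamma)$$
has positive real part, since $\mu$ is positive, $\eta-\gamma$ is a non-empty sum of positive roots and $(\gamma,\gamma)\le(\eta,\eta)$. Counting weights with multiplicity, we can therefore define
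$$p=\prod_{\gamma\neq\eta}\frac{\Omega-c(\mu+\gamma)}{c(\mu+\eta)-c(\mu+\gamma)}\;\in U_\oa.$$
This element maps $E\otimes M$ into $N$ and fixes $v^+\otimes v_\mu$.

To any $\psi\in\Hom(E,X)$ we attach the linear map
$$\widehat\psi:\;E\otimes M\to X\oU M,\qquad v\otimes m\mapsto\psi(v)\otimes m.$$
The definitions in \ref{secHom} give $\widehat{\psi u}=\widehat\psi\circ u$ for $u\in\fg_\oa$, and hence for all $u\in U_\oa$. As $a\phi=\phi a$ for $a\in\fn_\oa^-$, the map $\ev\circ\widehat\phi$ is $\fn_\oa^-$-linear. It sends $v^+\otimes v_\mu$ to $x(v_\mu)=0$, so it vanishes on $N$. Thus $\psi=\phi p$ satisfies $\ev\circ\widehat\psi=\ev\circ\widehat\phi\circ p=0$, which says that $\psi(v)(m)=0$ for all $v$ and $m$. Since $X$ is a subspace of $\Hom(M,L)$, this means $\psi=0$. We conclude that
\[
x\otimes v_\mu=\widehat\phi\big(p(v^+\otimes v_\mu)\big)=\widehat\psi(v^+\otimes v_\mu)=0.\qedhere
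\]
\end{proof}

\section{Twisting functors}\label{secTw}

In the two lemmata below, $s,\alpha,e,f$ and $\tau$ are as in \ref{introTw}.

\begin{lemma}\label{lemComm}
For a Harish-Chandra bimodule $X$, there are isomorphisms
$$(X\oU M)_f\cong X\oU M_f\qquad\mbox{and}\qquad T_s(X\oU M)\cong X\oU T_sM,$$
natural in the $\fg_\oa$-module $M$.
\end{lemma}
\begin{proof}
Left and right multiplication by $f$ on $X$ commute, and their difference $\ad f$ is locally nilpotent. Inverting either of them therefore makes the other invertible. Hence the canonical bimodule maps
$$U_f\otimes_UX\;\to\;U_f\otimes_UX\oU(U_\oa)_f\;\leftarrow\;X\oU(U_\oa)_f$$
are bijective. This gives the first isomorphism. It is compatible with the maps from $X\oU M$, so it passes to their cokernels. Finally, the formula for $\tau$ also defines a bijection of $X$, with $\tau(uxa)=\tau(u)\tau(x)\tau(a)$. So $x\otimes n\mapsto\tau(x)\otimes n$ is an isomorphism $X\oU{}^\tau N\to{}^\tau(X\oU N)$ for any $\fg_\oa$-module $N$.
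\end{proof}

\begin{lemma}\label{lemVerma}
If $\mathrm{Re}\,\langle\kappa+\rho_\oa,\alpha^\vee\rangle>0$, then $T_sM(\kappa)\cong M(s\circ\kappa)$.
\end{lemma}
\begin{proof}
Let $\fu^\pm$ be the sum of the root spaces in $\fn_\oa^\pm$ other than that of $\pm\alpha$. Then $\tau(\fn_\oa^+)=\fu^+\oplus\mC f$ and $\tau(\fn_\oa^-)=\fu^-\oplus\mC e$. By the PBW theorem, $Q=M(\kappa)_f/M(\kappa)$ is free over $U(\fu^-)$ on the classes $y_i$ of $f^{-i}v_\kappa$, for $i\ge1$. The $\mathfrak{sl}(2)$-relations give
$$ey_i=-i\big(\langle\kappa+\rho_\oa,\alpha^\vee\rangle+i\big)\,y_{i+1}.$$
These scalars are non-zero, so $Q$ is free over $U(\tau(\fn_\oa^-))$ on $y_1$. The vector $y_1$ has weight $\kappa+\alpha$. It is killed by $f$, and also by $\fu^+$ since $[f,\fu^+]\subset\fu^+$. Hence ${}^\tau Q$ is the Verma module of highest weight $s(\kappa+\alpha)=s\circ\kappa$.
\end{proof}

\begin{cor}\label{corTw}
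Take $L,\mu,X$ as in Proposition~\ref{propX}. For any reduced expression $w=s_1\cdots s_\ell$ in $W$, we have
$$T_{s_1}\cdots T_{s_\ell}L\;\cong\;X\oU M(w\circ\mu).$$
\end{cor}
\begin{proof}
If $s_\alpha w$ is longer than $w$, then $w^{-1}\alpha$ is a positive root. So $\langle w\circ\mu+\rho_\oa,\alpha^\vee\rangle=\langle\mu+\rho_\oa,w^{-1}\alpha^\vee\rangle$ has positive real part. The claim now follows from the two lemmata, by induction on $\ell$.
\end{proof}

\section{The Jantzen middle}\label{secJantzen}

This section serves only Theorem~\ref{thmGL}. We take $\fg=\mathfrak{gl}(m|n)$. The two orders on simple modules depend only on $\fb_\oa$, so we may use the standard decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$ into lower triangular, diagonal and upper triangular matrices. The simple roots of $\fg_\oa$ are then simple for $\fg$. Weights are ordered by the positive roots of $\fg$, and a {\em singular vector} is a non-zero homogeneous weight vector killed by $\fn^+$. We write $\Delta(\kappa)$ for the Verma modules of $\fg$ and $\dd$ for the usual duality of $\cO$, which fixes the simple modules.

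\subsection{}\label{parity} As in \cite{Co}, we need the parity vanishing which results from the proof of Brundan's KL conjecture in \cite{CLW, BLW}. We use it only in degree one: there is a function $\epsilon:\Lambda_0\to\mZ/2$ such that
\begin{equation}\label{eqParity}
\Ext^1_\cO(\Delta(\kappa),L(\lambda))=0\qquad\mbox{whenever }\epsilon(\kappa)=\epsilon(\lambda).
\end{equation}
For weights with integer coordinates, and hence for their shifts by multiples of the supertrace, this is contained in \cite[Theorem~3.2 and Corollary~3.3]{CS}. The other weights in $\Lambda_0$ are typical, so extensions only occur within a Weyl group orbit. There \cite[Lemma~3.9]{CS} identifies the groups in \eqref{eqParity} with those for $\fg_\oa$, for which the statement is classical KL theory \cite[Theorem~3.8.1]{CPS}.

By \eqref{eqParity}, if $L(\lambda)\subset C$ in $\cO$ and $\epsilon(\kappa)=\epsilon(\lambda)$, then every singular vector of weight $\kappa$ in $C/L(\lambda)$ lifts to a singular vector in $C$. We note one consequence.
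\begin{enumerate}
\item[($\ast$)] If $N$ is generated by a singular vector of weight $\kappa\in\Lambda_0$ and $\kappa'$ is a maximal weight of $\Rad N$, then $\epsilon(\kappa')\neq\epsilon(\kappa)$.
\end{enumerate}
Indeed, $\dd N/L(\kappa)\cong\dd\Rad N$ has a singular vector of weight $\kappa'$, whereas $\dd N$ has none, because $N_{\kappa'}\subset\fn^-N$.

\begin{lemma}\label{lemMiddle}
Let $L=L(\nu)$ be integral and $s$-free. There is an exact sequence
$$0\to R\to T_sL\to L\to0$$
in which $R$, the {\em Jantzen middle}, is $s$-finite. Moreover, each of $R$ and $\dd R$ is isomorphic to $C/L$ for some $s$-free module $C\supset L$ in $\cO$.
\end{lemma}
\begin{proof}
Take $\mu\in\Lambda_0$ and $X$ from Proposition~\ref{propX}. The inclusion $M(s\circ\mu)\subset M(\mu)$, whose image is generated by $f^{\langle\mu+\rho_\oa,\alpha^\vee\rangle}v_\mu$, becomes bijective on inverting $f$. By Corollary~\ref{corTw} and Lemma~\ref{lemComm}, it induces a morphism $T_sL\to L$ with the same property. This morphism has $s$-finite kernel $R$, and it is surjective since $L_f\neq0$.

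By the definition of $T_s$, we have $R={}^\tau(C/L)$ for a submodule $L\subset C\subset L_f$. The module $C$ is $s$-free and $C/L$ is $s$-finite, so $C/L\cong R$ by \ref{introTw}. As $C$ is a weight module, it lies in $\cO$. Next, $f$ acts surjectively on $L_f/L$, so $e$ acts surjectively on $T_sL$. Hence $\dd T_sL$ is $s$-free, and it serves as $C$ for $\dd R$.
\end{proof}

\begin{prop}\label{propSS}
The module $R$ in Lemma~\ref{lemMiddle} is semisimple.
\end{prop}
\begin{proof}
Let $Q=C/L$ be either $R$ or $\dd R$. We first show that the weight $\kappa$ of any singular vector in $Q$ satisfies $\epsilon(\kappa)\neq\epsilon(\nu)$. If not, that vector lifts to a singular vector $v\in C$. As $Q$ is $s$-finite, $r=\langle\kappa,\alpha^\vee\rangle$ lies in $\mN$ and $f^{r+1}v\in L$. This vector is non-zero because $C$ is $s$-free, and it is singular because $\alpha$ is simple for $\fg$. Thus $\nu=\kappa-(r+1)\alpha$, and $\nu$ is a weight of $\Rad(Uv)$. The weight spaces of $Uv$ strictly above $\nu$ are the lines $\mC f^iv$ with $0\le i\le r$, and each of them generates $Uv$. So $\nu$ is a maximal weight of $\Rad(Uv)$, which contradicts ($\ast$).

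It follows that any submodule $N\subset Q$ generated by a singular vector is simple. Otherwise a maximal weight of $\Rad N$ would be the weight of a second singular vector in $Q$. The two weights would have the same value of $\epsilon$, again contradicting ($\ast$).

Now let $R'$ be an indecomposable summand of $R$ and $\kappa$ a maximal weight of $R'$. Take homogeneous $v\in R'_\kappa$ and $\xi\in(\dd R')_\kappa$ with $\xi(v)\neq0$. Both are singular, so both generate simple submodules. We obtain morphisms $L(\kappa)\to R'\to L(\kappa)$ with non-zero composition, and therefore $R'\cong L(\kappa)$.
\end{proof}

\begin{cor}\label{corOrder}
For $\mathfrak{gl}(m|n)$, the orders $\KL$ and $\KL^c$ agree on integral simple modules.
\end{cor}
\begin{proof}
Since twisting preserves integrality, it suffices to compare generating relations. Let $L'\not\cong L$ be a composition factor of $T_sL$. Then $L$ is $s$-free and, by Proposition~\ref{propSS}, $L'$ is a submodule of $R\cong C/L$. So $L'$ is $s$-finite, and its preimage in the $s$-free module $C$ is a non-split extension. Hence $L\KL L'$.

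Conversely, let $0\to L\to C\to L'\to0$ be non-split, with $L$ $s$-free and $L'$ $s$-finite. The kernel of $C\to C_f=L_f$ meets $L$ trivially, so it is zero, as it would otherwise split the sequence. Hence $L'\subset L_f/L$, and $L'\cong{}^\tau L'\subset T_sL$.
\end{proof}

\section{The primitive spectrum}\label{secMain}

For $\fg$ in \eqref{list} with any triangular decomposition, and for $L=L(\nu)$ and $L'=L(\lambda)$, the equivalence of (1) and (3) below is precisely Coulembier's theorem \eqref{eqMain}.

\begin{thm}\label{thmMain}
Let $\fg$ be a classical Lie superalgebra and let $L,L'\in\cO$ be simple. The following are equivalent:
\begin{enumerate}
\item $\Ann_UL\subset\Ann_UL'$;
\item $L'$ is a subquotient of $T_{s_1}\cdots T_{s_\ell}L$, for some reduced expression $s_1\cdots s_\ell$ with $\ell\ge0$;
\item $L\KL^cL'$.
\end{enumerate}
\end{thm}

Together with Corollary~\ref{corOrder}, this recovers the other main result of \cite{Co}, which is \cite[Conjecture~5.7]{CouMus}.

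\begin{thm}\label{thmGL}
For $\fg=\mathfrak{gl}(m|n)$ and $\nu,\lambda\in\Lambda_0$, the inclusion $J(\nu)\subset J(\lambda)$ holds if and only if $\nu\KL\lambda$.
\end{thm}

\subsection{Proof of Theorem~\ref{thmMain}} Take $\mu$ and $X$ for $L$ as in Proposition~\ref{propX}.

$(1)\Rightarrow(2)$. The module $L$ is finitely generated over $U_\oa$. So there is a finite dimensional graded $\ad\fg_\oa$-stable subspace $V\subset X$ for which the $\fg_\oa$-morphism $V\otimes M(\mu)\to L$, given by evaluation, is surjective. The bimodule $Y=\Hom(V,X)$ is finitely generated over $U$. Let $\pi\in Y$ be the inclusion of $V$. By \ref{secHom} we have $a\pi=\pi a$ for $a\in\fg_\oa$, so $U\pi$ is a sub-bimodule of $Y$, with $(u\pi)a=ua\pi$.

If $u\pi=0$, then $uL=0$ by the choice of $V$, and so $uL'=0$ by (1). Hence, for a homogeneous $\fb_\oa$-eigenvector $v'\in L'$ of weight $\lambda$, we have a well-defined epimorphism of $(U,U(\fb_\oa))$-bimodules
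$$U\pi\twoheadrightarrow(L')^\lambda,\qquad u\pi\mapsto uv'.$$
By Lemma~\ref{lemNoeth} and \eqref{eqTensor}, there is a weight $\eta$ such that $L'$ is a subquotient of
$$Y\otimes_{U(\fb_\oa)}\mC_\eta\;\cong\;Y\oU M(\eta)\;\cong\;X\oU\big(V^\ast\otimes M(\eta)\big).$$
By \ref{facts}(b) and right exactness, $L'$ is then a subquotient of $X\oU M(\kappa)$ for some $\kappa$. The centre of $U_\oa$ acts on $X\subset\Hom(M(\mu),L)$ from the right by the central character of $M(\mu)$. Since $X\oU M(\kappa)\neq0$, fact \ref{facts}(a) gives $\kappa=w\circ\mu$ for some $w\in W$. Now (2) follows from Corollary~\ref{corTw}.

$(2)\Rightarrow(3)$. Let $N\in\cO$. As $T_s$ is right exact, each composition factor of $T_sN$ occurs in $T_sS$ for some composition factor $S$ of $N$. The claim follows by induction on $\ell$.

$(3)\Rightarrow(1)$. The ideal $\Ann_UL$ kills $X\subset\Hom(M(\mu),L)$. By Corollary~\ref{corTw} it kills $T_sL\cong X\oU M(s\circ\mu)$, and hence every subquotient of $T_sL$. So each generating relation of $\KL^c$ gives an inclusion of annihilators. \qed

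\end{document}
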